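\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\title[A short proof of properness]{A short proof of properness \\ for spacetimes without observer horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Garc\'ia-Heveling and Zeghib proved that the time orientation preserving isometries of a causal spacetime without future observer horizons act properly. We give a short proof from first principles. If the differentials of a sequence of isometries blew up between two compact sets, one of these isometries would reverse the chronological order of two points. The resulting bound yields an invariant distance, and properness follows as for metric spaces. Neither global hyperbolicity nor the frame bundle is used.
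\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a classical theorem of van Dantzig and van der Waerden \cite{DW}, the isometry group of a connected, locally compact metric space acts properly. This covers all connected Riemannian manifolds. A Lorentzian metric comes with no such distance, and the conclusion can fail: the boosts of Minkowski spacetime fix a point, yet they form a closed non-compact group.

Garc\'ia-Heveling and Zeghib found a condition on the causal structure that restores properness. A spacetime $(M,g)$ has \emph{no future observer horizons} (NFOH) if the chronological past of each future-inextendible causal curve is all of $M$. Write $\Isom^\uparrow(M,g)$ for the group of isometries preserving the time orientation.

\begin{thm}[{\cite[Thm.~1.1]{GaZe}}] \label{thm:main}
 If a spacetime $(M,g)$ is causal and satisfies the NFOH, then the action of $\Isom^\uparrow(M,g)$ on $M$ is proper.
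\end{thm}

From this they deduce that there is a Cauchy temporal function with invariant differential, and that the group splits into a compact part and a group of time translations \cite[Cors.~1.2 and 1.3]{GaZe}. The present note concerns Theorem~\ref{thm:main} itself.

The only earlier proof that we know of is the original one, which rests on two substantial inputs. The first is global hyperbolicity of $(M,g)$ \cite[Prop.~2.7]{GaZe}. It comes from a theorem of Minguzzi \cite[Thm.~8]{Min}, and it guarantees that short spacelike geodesics have chronologically unrelated endpoints. The second is properness of the action on the orthonormal frame bundle \cite[Thm.~2.3]{GaZe}, which comes from the theory of automorphisms of parallelisms.

We use neither input. The main observation is that an isometry and its inverse have differentials of the same size. If these are large, the NFOH can be applied to both maps at once. This produces two points whose chronological order is reversed by the isometry, which is absurd. Once differentials are bounded, a one-line formula defines an invariant distance on $M$, and we are back in the setting of van Dantzig and van der Waerden. We include the short proof of their theorem. The whole argument then needs only the openness of the chronological relation, basic properties of the exponential map, and the Arzel\`a--Ascoli theorem.

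Several ideas are borrowed. From \cite{GaZe} we take the step of rescaling a diverging sequence of vectors and following the limit geodesic until it enters the chronological future of its starting point. Null directions attached to diverging sequences of Lorentzian isometries are central to Zeghib's earlier work \cite{Zeg}. Playing a non-achronal null geodesic against chronology goes back to Hawking's criterion for strong causality (\cite[Prop.~6.4.6]{HE}, \cite[Lem.~2]{Min}), whose proof uses limit curves. Making a distance invariant by taking a supremum over an equicontinuous group is a standard device. Our contribution is the two-sided argument of Lemma~\ref{lem:bound}, and the resulting direct reduction to metric spaces.

Section~\ref{sec:prelim} fixes notation and recalls the classical facts. Section~\ref{sec:proper} contains the proof of Theorem~\ref{thm:main} and two examples. Section~\ref{sec:further} records what the argument gives when the NFOH is dropped.

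\section{Preliminaries} \label{sec:prelim}

\subsection{Group actions}

Groups of transformations carry the compact-open topology. For $\Isom^\uparrow(M,g)$ this is the usual Lie group topology, although we shall not need the Lie structure. We use the sequential form of properness \cite[Prop.~21.5]{Lee}: a group $G$ acts \emph{properly} on $M$ if, whenever $\phi_i \in G$ and $p_i \in M$ are such that $p_i$ and $\phi_i(p_i)$ both converge, a subsequence of $\phi_i$ converges in $G$.

The following is the theorem of van Dantzig and van der Waerden \cite{DW}, with a version of the classical connectedness argument (see also \cite[Chap.~I, Thm.~4.7]{KN} and \cite{Man}).

\begin{thm} \label{thm:DW}
 Let $\phi_i$ be bijective isometries of a connected, locally compact, separable metric space $(E,d)$. If $p_i \to p$ and $\phi_i(p_i) \to q$, then a subsequence of $\phi_i$ converges uniformly on compact sets to a bijective isometry.
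\end{thm}

\begin{proof}
 Note that $\phi_i(p) \to q$ and $\phi_i^{-1}(q) \to p$. Let $\Omega \ni p$ be the set of points $x$ for which $\{\phi_i(x)\}_i$ is relatively compact. Given $x \in \overline\Omega$, choose $r>0$ such that the closed ball $K$ of radius $4r$ about $x$ is compact, and pick $y \in \Omega \cap B_r(x)$. There is a finite set $F$ of indices such that each $\phi_i(y)$ is within $r$ of some $\phi_k(y)$ with $k \in F$. For such $i,k$ and any $z \in B_r(x)$,
 \begin{equation*}
  d(\phi_i(z),\phi_k(x)) \leq d(z,y) + r + d(y,x) < 4r .
 \end{equation*}
 So all $\phi_i(z)$ lie in the compact set $\bigcup_{k \in F} \phi_k(K)$, and $B_r(x) \subset \Omega$. Thus $\Omega$ is open and closed, whence $\Omega = E$. By Arzel\`a--Ascoli, a subsequence of $\phi_i$ converges uniformly on compact sets to a distance-preserving map. The same applies to the inverses along a further subsequence, and the two limits are inverse to each other.
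\end{proof}

\subsection{Lorentzian geometry}

A \emph{spacetime} is a smooth, connected, time-oriented Lorentzian manifold, with signature $(-,+,\dots,+)$. Causal vectors are non-zero by convention. We write $x \ll y$ if a future-directed timelike curve runs from $x$ to $y$. We need two textbook facts \cite[Chaps.~3, 5 and 14]{ONeill}.
\begin{enumerate}
 \item[(a)] The relation $\ll$ is open in $M \times M$ and is preserved by $\Isom^\uparrow(M,g)$.
 \item[(b)] The map $\exp$ is smooth on its domain, an open subset of $TM$ containing the zero section, and $\phi \circ \exp = \exp \circ D\phi$ for every isometry $\phi$. For $(y,x)$ near a point $(p,p)$ of the diagonal, there is a vector $\log_y x \in T_yM$, depending smoothly on $(y,x)$, with $\exp(\log_y x) = x$ and $\log_p p = 0$.
\end{enumerate}

The hypotheses of Theorem~\ref{thm:main} enter only through the following two consequences.
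\begin{enumerate}
 \item[(C)] There are no points with $x \ll y \ll x$.
 \item[(H)] For every future-directed causal $v \in T_pM$, there is $s \geq 0$ such that $\exp(sv)$ is defined and $p \ll \exp(sv)$.
\end{enumerate}
Property (C) holds because a causal spacetime has no closed causal curves. For (H), let $\gamma(s) = \exp(sv)$ on its maximal interval $[0,b)$. This causal curve is future-inextendible, since a non-constant geodesic with an endpoint can be prolonged inside a convex neighborhood of that point. By the NFOH, $p \in I^-(\gamma)$, which is (H).

\section{Properness of the action} \label{sec:proper}

\subsection{Proof of the main result}

In this subsection, $(M,g)$ is a causal spacetime satisfying the NFOH, and $G := \Isom^\uparrow(M,g)$.

\begin{lem} \label{lem:bound}
 Let $\phi_i \in G$, and suppose that $p_i \to p$ and $q_i := \phi_i(p_i) \to q$. Then the differentials $A_i := D_{p_i}\phi_i$ are bounded, as matrices in fixed charts around $p$ and $q$.
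\end{lem}

\begin{proof}
 Let $X$ and $Y$ be future-directed timelike vector fields defined near $p$ and $q$, respectively. Since there are local frames consisting of such fields, it suffices to bound the positive numbers
 \begin{equation*}
  \lambda_i := -g(A_i X_{p_i}, Y_{q_i}) = -g(X_{p_i}, A_i^{-1} Y_{q_i}).
 \end{equation*}
 Suppose that $\lambda_i \to \infty$ along a subsequence. The timelike vectors
 \begin{equation*}
  v_i := \lambda_i^{-1} A_i^{-1} Y_{q_i} \in T_{p_i}M, \qquad w_i := \lambda_i^{-1} A_i X_{p_i} \in T_{q_i}M
 \end{equation*}
 satisfy $g(v_i,X) = g(w_i,Y) = -1$. These equations define compact slices of the future causal cones. So after passing to a subsequence, $v_i$ and $w_i$ converge to future-directed causal vectors $v \in T_pM$ and $w \in T_qM$. By (H), there are $s,t \geq 0$ with
 \begin{equation*}
  p \ll \exp(sv) \qquad \text{and} \qquad q \ll \exp(tw).
 \end{equation*}
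 By (b), the following points are defined for large $i$ and have the stated limits:
 \begin{align*}
  x_i &:= \exp(t \lambda_i^{-1} X_{p_i}) \longrightarrow p, & \phi_i(x_i) &= \exp(t w_i) \longrightarrow \exp(tw), \\
  y_i &:= \exp(s v_i) \longrightarrow \exp(sv), & \phi_i(y_i) &= \exp(s \lambda_i^{-1} Y_{q_i}) \longrightarrow q.
 \end{align*}
 Since $\ll$ is open, for large $i$ the left column gives $x_i \ll y_i$, and the right column gives $\phi_i(y_i) \ll \phi_i(x_i)$. Applying $\phi_i^{-1}$ to the latter, we get $x_i \ll y_i \ll x_i$, contrary to (C).
\end{proof}

\begin{lem} \label{lem:local}
 Let $\phi_i \in G$, and suppose that $p_i \to p$ and $\phi_i(p_i) \to q$. Then a subsequence of $\phi_i$ converges smoothly on a neighborhood of $p$. Moreover, $\phi_i(p_i') \to q$ for every sequence $p_i' \to p$.
\end{lem}

\begin{proof}
 By Lemma~\ref{lem:bound}, a subsequence of $A_i = D_{p_i}\phi_i$ converges to a linear map $A \colon T_pM \to T_qM$. Along this subsequence, (b) gives
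 \begin{equation} \label{eq:local}
  \phi_i(x) = \exp(A_i \log_{p_i} x) \longrightarrow \exp(A \log_p x),
 \end{equation}
 uniformly with all derivatives for $x$ in a small neighborhood of $p$. In particular, $\phi_i(p_i') \to q$ along this subsequence. As we could have started from any subsequence, the whole sequence $\phi_i(p_i')$ tends to $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 The one-point compactification $\hat M = M \cup \{\infty\}$ is metrizable. Choose a distance $\rho$ inducing its topology, and set
 \begin{equation*}
  d(x,y) := \sup_{\psi \in G} \rho(\psi(x),\psi(y)) \qquad \text{for } x,y \in M.
 \end{equation*}
 This is a finite, $G$-invariant distance with $d \geq \rho$. It induces the manifold topology. Otherwise, there would be a sequence $x_i \to x$ in $M$ with $d(x_i,x)$ bounded away from $0$. Passing to a subsequence, we would find $\psi_i \in G$ such that $\psi_i(x_i)$ and $\psi_i(x)$ have distinct limits in $\hat M$. At least one of these limits lies in $M$, and then Lemma~\ref{lem:local} says that they are equal.

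 Now let $\phi_i \in G$ and $p_i \in M$ be such that $p_i$ and $\phi_i(p_i)$ converge. By Theorem~\ref{thm:DW} applied to $(M,d)$, a subsequence of $\phi_i$ converges uniformly on compact sets to a bijection $\phi \colon M \to M$. Near any given point, Lemma~\ref{lem:local} makes the convergence smooth along a further subsequence. Hence $\phi$ is smooth, satisfies $\phi^* g = g$, and preserves the time orientation. Being a bijective local isometry, it belongs to $G$.
\end{proof}

\begin{rem}
 The subsequence converging to $\phi$ does so smoothly on compact sets. Indeed, at any point $p$, formula \eqref{eq:local} shows that $D_p\phi$ is the only possible limit point of the bounded sequence $D_p\phi_i$. So \eqref{eq:local} holds without further extraction.
\end{rem}

\subsection{Examples}

Two standard examples show how Lemma~\ref{lem:bound} fails when one of (H) and (C) is missing.

\begin{exam}
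 In the Minkowski plane, with metric $-dt^2 + dx^2$, let $\phi_i$ be the boost of rapidity $i$. Take $p_i = 0$ and $X = Y = \partial_t$. Then $\lambda_i = \cosh i$, and the limit vectors are $v = \partial_t - \partial_x$ and $w = \partial_t + \partial_x$. Here (C) holds, but the geodesics in the directions $v$ and $w$ never enter $I^+(0)$.
\end{exam}

\begin{exam}
 On $M = \bR^2/\bZ^2$, the flat Lorentzian metric $dx^2 - dx\,dy - dy^2$ and its time orientations are preserved by $\phi(x,y) = (2x+y,x+y)$. The powers of $\phi$ fix the origin and have unbounded differentials there. Every open cone in $\bR^2$ contains a translate of the unit square, so any two points of $M$ are chronologically related in both orders. Thus the NFOH holds, while (C) fails.
\end{exam}

\section{Further results} \label{sec:further}

The proof of Lemma~\ref{lem:bound} uses (H) at only two points, so it says something about every \emph{chronological} spacetime, that is, every spacetime satisfying (C). A \emph{future lightlike ray} from $p$ is a future-inextendible achronal null geodesic starting at $p$.

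\begin{prop}
 Let $(M,g)$ be a chronological spacetime, and let $\phi_i \in \Isom^\uparrow(M,g)$. Suppose that $p_i \to p$, that $\phi_i(p_i) \to q$, and that $D_{p_i}\phi_i$ is unbounded. Then there is a future lightlike ray from $p$ or from $q$.
\end{prop}

\begin{proof}
 Construct $v$ and $w$ as in the proof of Lemma~\ref{lem:bound}. That proof shows that one of the two corresponding maximal geodesics, say $\gamma \colon [0,b) \to M$, never enters $I^+(\gamma(0))$. A causal curve followed by a timelike one can be deformed into a timelike curve with the same endpoints \cite[Chap.~14]{ONeill}. Hence $\gamma(s) \ll \gamma(t)$ would imply $\gamma(0) \ll \gamma(t)$, which is excluded. So $\gamma$ is achronal, and in particular null.
\end{proof}

Reversing the time orientation gives the same statement for past rays.

\end{document}
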